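\documentclass{amsproc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\WRes}{\operatorname{WRes}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[Residue and eta invariant for transversally elliptic operators]
{The Noncommutative Residue and the Eta Invariant\\ for Transversally Elliptic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact Lie group act on a closed manifold, with no restriction on the orbit types. We prove that the noncommutative residue of an invariant pseudodifferential operator of order zero vanishes on every isotypic component, provided the operator is a projection microlocally near the conormal directions of the orbits. It follows that the eta function of every self-adjoint transversally elliptic operator is regular at zero on each isotypic component. The resulting eta invariants are the Fourier coefficients of a distribution on the group. This extends the regularity theorem of Atiyah--Patodi--Singer, Gilkey and Wodzicki from elliptic to transversally elliptic operators. As an application, the residue of a projective pseudodifferential projection vanishes in every dimension.
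\end{abstract}

\maketitle

\section{Introduction}

Let a compact Lie group $G$ act on a closed manifold $X$ and on a hermitian vector bundle over it. Denote by $T^*_GX$ the set of covectors which annihilate the tangent spaces of the orbits. An invariant pseudodifferential operator is called transversally elliptic if its principal symbol is invertible on $T^*_GX\setminus0$. Such an operator is Fredholm on each isotypic component, and by a theorem of Atiyah and Singer \cite{At74} the indices of these components are the Fourier coefficients of a distribution on $G$. Transversally elliptic operators play the role of elliptic operators on the orbit space $X/G$, which is usually singular. They include elliptic operators on orbifolds and basic Dirac operators of Riemannian foliations \cite{BKR10}. Mathai, Melrose and Singer \cite{MMS08} showed that they also govern the index theory of the projective pseudodifferential operators of \cite{MMS06}.

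For a self-adjoint elliptic operator the basic spectral invariant is the value at $s=0$ of the eta function $\sum\sign(\lambda)|\lambda|^{-s}$. That there is no pole at this point is a global theorem, due to Atiyah, Patodi and Singer \cite{APS76} in odd dimensions and to Gilkey \cite{Gi81} in general. It is equivalent to Wodzicki's theorem \cite{Wo84} that the noncommutative residue vanishes on projections of order zero, see \cite{BL99}. A proof by cyclic cohomology was given by Perrot \cite{Pe13}. Seiler and Strohmaier \cite{SS10} extended Wodzicki's theorem to projective operators on oriented manifolds of odd dimension. They showed that the residue factors through $K$-theory and then reduced the problem to Dirac operators. Their method leaves the even dimensional case open.

Less is known in the presence of a group. Donnelly \cite{Do78} defined eta invariants of geometric operators at a fixed group element. Residue traces were constructed by Dave \cite{Da13} for finite groups and by Kordyukov \cite{Ko97} for foliations. Eta invariants of isotypic components enter the index formula of Br\"uning, Kamber and Richardson \cite{BKR10}. However, we know of no general regularity theorem for transversally elliptic operators. When the dimension of the orbits varies, $T^*_GX$ is singular. The heat expansion of Br\"uning and Heintze \cite{BH84} then allows logarithmic terms, so it does not even exclude a pole of higher order at $s=0$.

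In this paper we prove the regularity theorem for all actions of compact Lie groups. The residue of an invariant operator is defined as a distribution on $G$, whose Fourier coefficients are the residues on the isotypic components. Our main result, Theorem \ref{thm:main}, says that \emph{this distribution vanishes for every invariant operator of order zero which is a projection microlocally near $T^*_GX\setminus0$}. From it we deduce in Theorem \ref{thm:eta} that \emph{for every self-adjoint transversally elliptic operator of positive integer order and every irreducible representation $\rho$, the eta function $\eta_\rho(s)$ of the $\rho$-component is regular at $s=0$, and $\sum_\rho\eta_\rho(0)\chi_\rho$ is a distribution on $G$}. This distribution is the counterpart of the distributional index. In Theorem \ref{thm:proj} we remove the assumptions on dimension and orientation from the theorem of Seiler and Strohmaier. The restriction to projections of order zero is necessary even for the trivial group, see Remark \ref{rem:order}.

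The proof uses neither a local formula for the residue nor a set of generators of $K$-theory. Let $U_h$ be an invertible semiclassical operator which equals $1$ outside a compact subset of phase space, and let $r(U)$ be the coefficient of $\log h$ in the logarithm of its determinant on invariant sections. Traces of semiclassical operators expand in pure powers of $h$, and therefore $r$ is a homotopy invariant. It defines a homomorphism
$$r:K^1_G(T^*_GX)\longrightarrow\C,$$
and the residue of a projection is, up to a factor, a value of $r$. We then show that $r$ is compatible with open embeddings, free actions and products. The scheme of Atiyah \cite{At74} now reduces the problem to a linear action of a torus, for which the group $K^1_G(T^*_GX)$ is zero. The idea of proving that a residue vanishes by embedding into a model space with trivial $K$-theory was used by Boutet de Monvel \cite{Bo08} for Szeg\H{o} projections.

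\section{Semiclassical operators and equivariant traces}

Throughout, $G$ is a compact Lie group, possibly disconnected, with normalized Haar measure. It acts on an $n$-dimensional manifold $X$ without boundary, which need not be compact, and on a complex vector bundle $E$ over $X$. We write $J=J_X:T^*X\to\mathfrak g^*$ for the moment map and
$$\Omega=T^*_GX=J^{-1}(0).$$
Fix an invariant inner product on $\mathfrak g$. Let $C=-\sum L_j^2$ be the Casimir operator on sections of $E$, where the $L_j$ are the Lie derivatives along an orthonormal basis of $\mathfrak g$. Its principal symbol is $|J|^2$. All classical pseudodifferential operators are of integer order, except for complex powers.

\subsection{Semiclassical operators}\label{sec:sc}

We recall some standard facts, see \cite{Zw12,DS99}. Let $\Psi_h^c(X,E)$ consist of the families $(A_h)_{0<h\le1}$ of operators with smooth kernels, supported in a fixed compact set, which up to a negligible family are finite sums of operators given in charts by
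$$(2\pi h)^{-n}\int e^{i\langle x-y,\xi\rangle/h}a(x,y,\xi,h)\,d\xi .$$
Here $a$ is compactly supported and smooth up to $h=0$. A family is negligible if its kernel is smooth in $(x,y,h)$ and vanishes to infinite order at $h=0$.

Modulo negligible families, $\Psi^c_h(X,E)$ is the space of compactly supported sections of a sheaf of algebras $\cS$ on $T^*X$. In a chart, a section of $\cS$ is a formal series $\sum_{j\ge0}h^ja_j(x,\xi)$ with smooth coefficients, and the product is given by the composition formula. A section is invertible wherever its principal symbol $a_0$ is. The sheaf $\cS$ has partitions of unity. By averaging over $G$, invariant principal symbols lift to invariant sections, and invariant compactly supported sections lift to invariant operators.

The operator $\delta=h\partial_h$ is a derivation of $\Psi^c_h(X,E)$ and of $\cS$. On local symbols it acts as $h\partial_h+\xi\cdot\partial_\xi$. A classical operator $A$ with homogeneous symbol components $a_j$ defines the section $\sum h^{-j}a_j$ of $\cS[h^{-1}]$ over $T^*X\setminus0$, which we again denote by $A$. The classical symbols are exactly the sections over $T^*X\setminus 0$ with
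$$\delta A=0,$$
and those of order zero lie in $\cS$.

On a closed manifold we use two standard consequences of the Helffer--Sj\"ostrand formula.
\begin{itemize}
\item[(a)] Let $Q$ be positive, classical and elliptic of order one, and let $f\in C^\infty(0,\infty)$. Then $f(hQ)$ defines a section of $\cS$ over $T^*X\setminus0$, and $\delta f(hQ)=hQf'(hQ)$. Its germ at a point depends only on the germ of $f$ at the eigenvalues of the principal symbol of $Q$ at that point. If $f$ has compact support, then the operator $f(hQ)$ lies in $\Psi^c_h(X,E)$ and its symbol vanishes near the zero section.
\item[(b)] Let $T$ be self-adjoint and classical of order zero, and let $f\in C^\infty(\R)$. Then $f(T)$ is classical of order zero. If $f$ vanishes near the eigenvalues of the principal symbol of $T$ at a point, then the full symbol of $f(T)$ vanishes near that point.
\end{itemize}

\subsection{Expansion of the trace}

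For $\varphi\in C^\infty(G)$ and an invariant operator $A$ of trace class put
$$\Tr_\varphi(A)=\int_G\varphi(g)\Tr(gA)\,dg .$$
Thus $\Tr_1(A)$ is the trace of $A$ on invariant sections. If $\chi_\rho$ is the character of an irreducible representation $V_\rho$, then $\Tr_{\overline\chi_\rho}(A)$ is the trace of $A$ on the multiplicity space $\mathrm{Hom}_G(V_\rho,L^2(X,E))$.

We need to know that the expansion of $\Tr_\varphi(A_h)$ contains no logarithms. For circle actions, expansions of this kind are in \cite{BH84,KR19}. We give a direct proof of the statement required here, starting with two lemmas.

\begin{lemma}\label{lem:cone}
Let $\Gamma=\R^k\times[0,\infty)^l$, let $\Lambda:\R^{k+l}\to\R^p$ be linear, and let $a\in C_c^\infty(\R^p\times\Gamma\times[0,1])$. Then
$$I(h)=\int_\Gamma\int_{\R^p}e^{i\langle s,\Lambda u\rangle/h}a(s,u,h)\,ds\,du$$
extends smoothly to $h=0$. It is jointly smooth in $h$ and in any further parameters on which $a$ depends smoothly.
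\end{lemma}

\begin{proof}
Cut $\Gamma$ along the hyperplanes $u_i=0$ and $(\Lambda u)_j=0$, and subdivide the pieces into simplicial cones. It suffices to consider one such cone. On it, $\sum_j|(\Lambda u)_j|$ is a linear function of $u$. Use the generators of the cone as a basis and write $u=(u',u'')$, where $u''$ are the coordinates belonging to the generators annihilated by $\Lambda$. Then $\Lambda u=\Lambda u'$ and $|\Lambda u'|\ge c|u'|$ on the cone, with $c>0$.

Put $\widehat a(\sigma,u,h)=\int e^{i\langle s,\sigma\rangle}a(s,u,h)\,ds$. After replacing $u'$ by $hu'$, the contribution of the cone is a constant times
$$h^{\dim u'}\int_{u',u''\ge0}\widehat a(\Lambda u',hu',u'',h)\,du'\,du''.$$
The integrand and all its derivatives in $h$ and in the parameters decay rapidly in $u'$ and have compact support in $u''$, uniformly for $h\in[0,1]$.
\end{proof}

\begin{lemma}\label{lem:weyl}
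There are finitely many closed abelian subgroups $H_i\subset G$ and functions $w_i\in C^\infty(H_i)$ such that $\int_Gf=\sum_i\int_{H_i}w_if$ for all continuous class functions $f$.
\end{lemma}

\begin{proof}
Let $g_0\in G$, let $\mathfrak z$ be the Lie algebra of its centralizer, and let $\mathfrak t\subset\mathfrak z$ be maximal abelian. Suppose that $f$ is supported in a small neighborhood of the conjugacy class of $g_0$. The slice theorem for the conjugation action and Weyl's integration formula on $\mathfrak z$ give
$$\int_Gf=\int_{\mathfrak z}f(g_0e^Y)j(Y)\,dY=c\int_{\mathfrak t}f(g_0e^Y)j(Y)\prod_{\alpha>0}|\alpha(Y)|^2\,dY,$$
where $Y$ ranges over a small ball and $j$ is smooth. The closed subgroup generated by $g_0$ and $\exp\mathfrak t$ is abelian. Its Lie algebra is $\mathfrak t$, by maximality. A partition of unity by class functions finishes the proof.
\end{proof}

\begin{proposition}\label{prop:exp}
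Let $A\in\Psi_h^c(X,E)$ be invariant and let $\varphi\in C^\infty(G)$. Then $h^n\Tr_\varphi(A_h)$ extends smoothly to $h=0$, jointly with any parameters on which $A$ depends smoothly. In particular there is a formal Laurent series $\tau_\varphi(A)\in\C((h))$ with
$$\Tr_\varphi(A_h)\sim\tau_\varphi(A),\qquad h\to0 .$$
As a function of $\varphi$, this expansion holds in $\mathcal D'(G)$.
\end{proposition}

\begin{proof}
The last assertion follows from the others by the Banach--Steinhaus theorem. Since $\Tr(gA_h)$ is a class function, we may average $\varphi$ over conjugation. By Lemma \ref{lem:weyl} we may then assume that $G$ is abelian.

The kernel of $A$ is negligible off the diagonal. After replacing $g$ by $g^{-1}$ and using a partition of unity, it remains to prove the smoothness of
\begin{equation}\label{eq:osc}
\int e^{i\langle gx-x,\xi\rangle/h}a(g,x,\xi,h)\,d\xi\,dx\,dg,
\end{equation}
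where $a$ has compact support and $(g,x)$ is close to a point $(g_0,x_0)$ with $g_0x_0=x_0$. We are free to choose the coordinates near $x_0$.

Let $K$ be the stabilizer of $x_0$, let $V$ be the slice representation, and write $\mathfrak g=\mathfrak k\oplus\mathfrak m$. Decompose $V=V_0\oplus V_1$ orthogonally, with $V_0=\ker(g_0-1)$. Both summands are $K$-invariant because $K$ is abelian. We use the coordinates
$$\mathfrak m\times V_0\times V_1\ni(w,v_0,v_1)\longmapsto e^w\cdot(v_0+v_1).$$
For $g=g_0e^{Y+Z}$ with $Y\in\mathfrak k$ and $Z\in\mathfrak m$ we have
$$gx-x=\big(Z,\,(e^Y-1)v_0,\,(g_0e^Y-1)v_1\big)=B(Y)(Z,Yv_0,v_1),$$
where $B(Y)=\mathrm{diag}\big(1,\frac{e^Y-1}{Y},g_0e^Y-1\big)$ is invertible for small $Y$. In the variables $(\zeta,\eta_0,\eta_1)=B(Y)^t\xi$ the phase is
$$\langle Z,\zeta\rangle+\langle v_1,\eta_1\rangle+\langle Yv_0,\eta_0\rangle .$$

The space $V_0$ is the sum of a subspace on which $\mathfrak k$ acts trivially and of complex lines on which $Y$ acts as $i\alpha_j(Y)$. Let $v^j,\eta^j\in\C$ be the components of $v_0,\eta_0$ in these lines and put $z_j^\pm=(v^j\mp i\eta^j)/2$. Then
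$$\langle Yv_0,\eta_0\rangle=\sum_j\alpha_j(Y)\big(|z_j^+|^2-|z_j^-|^2\big).$$
Integrate \eqref{eq:osc} over the arguments of all $z_j^\pm$. By Whitney's theorem on even functions, the amplitude becomes a smooth function of the variables $|z_j^\pm|^2\in[0,\infty)$. Lemma \ref{lem:cone} now applies, with $s=(Z,v_1,Y)$ and with $u$ consisting of all remaining variables.
\end{proof}

\subsection{The formal trace}

Let $\fA$ be the algebra of germs along $\Omega$ of invariant sections of $\cS$. Let $\fA_c$ be the ideal of germs whose support in $\Omega$ is compact. Every element of $\fA_c$ is represented by an invariant $A\in\Psi^c_h(X,E)$.

Suppose that the symbol of $A$ vanishes near $\Omega$. Since $h^2C$ is invertible off $\Omega$, for every $N$ we can write $A=B(h^2C)^N$ modulo a negligible family, with $B\in\Psi_h^c(X,E)$ invariant. Integration by parts on $G$ moves $C^N$ to $\varphi$, and so $\Tr_\varphi(A_h)=O(h^{2N-n})$. Hence $\tau_\varphi(A)=0$, and we obtain maps
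$$\tau_\varphi:\fA_c\longrightarrow\C((h)).$$
They extend to $\fA_c[h^{-1}]$ and satisfy
\begin{equation}\label{eq:trace}
\tau_\varphi(AB)=\tau_\varphi(BA),\qquad \tau_\varphi(\delta A)=h\partial_h\tau_\varphi(A).
\end{equation}
Here $A\in\fA_c$, and $B$ need only be an invariant section defined near the support of $A$, as one sees by cutting it off. We write $[f]_0$ for the constant term of a Laurent series $f$. The second identity in \eqref{eq:trace} gives
\begin{equation}\label{eq:key}
[\tau_\varphi(\delta A)]_0=0\qquad\text{for all }A\in\fA_c[h^{-1}].
\end{equation}

\section{The equivariant noncommutative residue}

By a \emph{cut-off} we mean an invariant section $\Phi$ of $\cS$ which equals $1$ near the zero section and whose support is proper over $X$. Cut-offs are obtained by gluing local symbols $f(\xi)$ with a partition of unity and averaging. Note that $\delta\Phi$ vanishes near the zero section.

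\begin{definition}
Let $A$ be an invariant classical operator whose symbol is supported over a compact subset of $X$. Its \emph{noncommutative residue} is the conjugation invariant distribution $\Res(A)\in\mathcal D'(G)$ whose value on $\varphi$ is
$$\Res_\varphi(A)=-[\tau_\varphi(A\,\delta\Phi)]_0 .$$
\end{definition}

It depends only on the symbol of $A$ in a conic neighborhood of $\Omega\setminus0$.

\begin{proposition}\label{prop:res}
The residue is independent of $\Phi$ and vanishes on commutators. If $G$ is trivial and $A$ is supported in a chart, then
$$\Res_1(A)=(2\pi)^{-n}\int\!\!\int_{|\xi|=1}\tr a_{-n}(x,\xi)\,d\sigma(\xi)\,dx .$$
\end{proposition}

\begin{proof}
If $\Phi'$ is another cut-off, then $A(\Phi-\Phi')$ lies in $\fA_c[h^{-1}]$, and
$$A\,\delta\Phi-A\,\delta\Phi'=\delta\big(A(\Phi-\Phi')\big)$$
because $\delta A=0$. So \eqref{eq:key} proves independence. Similarly, $A[B,\Phi]$ lies in $\fA_c[h^{-1}]$ and $\tau_\varphi([A,B]\delta\Phi)=\tau_\varphi\big(\delta(A[B,\Phi])\big)$, which has no constant term. For the last claim take for $\Phi$ a radial function $f(\xi)$ in the chart. Then
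$$[\tau_1(A\,\delta\Phi)]_0=(2\pi)^{-n}\int\!\!\int\tr a_{-n}(x,\xi)\;\xi\cdot\partial_\xi f(\xi)\,d\xi\,dx,$$
and the radial integral equals $-1$.
\end{proof}

\begin{proposition}\label{prop:zeta}
Let $X$ be closed, and let $Q$ be invariant, positive, classical and elliptic of order one. For every invariant classical operator $A$, the distribution $\varphi\mapsto\Tr_\varphi(AQ^{-z})$ extends from large $\mathrm{Re}\,z$ to a meromorphic function on $\C$ with values in $\mathcal D'(G)$. Its poles are simple and lie at integers, and its residue at $z=0$ is $\Res(A)$.
\end{proposition}

\begin{proof}
Let $f\in C_c^\infty[0,\infty)$ be equal to $1$ near $0$ and put $\psi(t)=-tf'(t)$. By fact (a) of Section \ref{sec:sc}, the section $f(hQ)$, extended by $1$ over the zero section, is a cut-off $\Phi$ with $\delta\Phi=-\psi(hQ)$. For large $\mathrm{Re}\,z$ we have
$$\int_0^\infty\Tr_\varphi\big(A\psi(hQ)\big)h^{z-1}dh=\widetilde\psi(z)\Tr_\varphi(AQ^{-z}),\qquad \widetilde\psi(z)=\int_0^\infty\psi(t)t^{z-1}dt .$$
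The integrand on the left vanishes for large $h$, and Proposition \ref{prop:exp} gives its expansion at $h=0$. Hence the left hand side is meromorphic with simple poles at integers, and its residue at $0$ is $\Res_\varphi(A)$. Finally, $\widetilde\psi(0)=1$, and for any given $z$ we can choose $f$ with $\widetilde\psi(z)\neq0$.
\end{proof}

\section{The noncommutative residue in equivariant $K$-theory}

In this section and the next we write $\tau=\tau_1$.

\subsection{An invariant of invertible elements}

An element $U\in1+\fA_c$ is invertible if and only if its principal symbol is invertible on $\Omega$. In that case we define
$$r(U)=[\tau(U^{-1}\delta U)]_0 .$$
Clearly $r(U\oplus1)=r(U)$, and $r(UU')=r(U)+r(U')$ by \eqref{eq:trace}.

We use equivariant $K$-theory with compact supports \cite{Se68}. An element of $K^1_G(\Omega)$ is represented by a continuous equivariant map $u:\Omega\to GL(W)$ which is $1$ outside a compact set, where $W$ is a representation of $G$. Two such maps are identified if they become homotopic, through such maps and with a fixed compact support, after adding identity blocks. Over a relatively compact invariant open set, every bundle $E$ is a direct summand of some $X\times W$. So every invertible $U\in1+\fA_c$ can be regarded as acting on a bundle $X\times W$, without changing $r(U)$.

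\begin{proposition}\label{prop:r}
The number $r(U)$ depends only on the class of the principal symbol of $U$ in $K^1_G(\Omega)$. It defines a homomorphism
$$r_{X,G}:K^1_G(T^*_GX)\longrightarrow\C .$$
\end{proposition}

\begin{proof}
Let $U_s$ be a smooth family of invertible elements, equal to $1$ outside a fixed compact set. Then
$$\partial_s(U^{-1}\delta U)=\delta(U^{-1}\partial_sU)+[U^{-1}\delta U,\,U^{-1}\partial_sU].$$
By Proposition \ref{prop:exp}, $\tau$ commutes with $\partial_s$. So \eqref{eq:trace} and \eqref{eq:key} show that $r(U_s)$ is constant. Using linear paths, we see that $r(U)=r(U')$ whenever the principal symbol of $U'$ is uniformly close to that of $U$ on $\Omega$.

Now extend, smooth and average. In this way any continuous equivariant map or homotopy on $\Omega$ as above is uniformly approximated by restrictions of smooth invariant ones on $T^*X$ which are $1$ outside a compact set. These are principal symbols of elements of $1+\fA_c$, or of smooth families of such elements. This proves both claims.
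\end{proof}

\subsection{From projections to invertible elements}

\begin{definition}
Let $X$ be closed. An invariant classical operator $P$ of order zero is a \emph{transversal projection} if the full symbol of $P^2-P$ vanishes in a conic neighborhood of $T^*_GX\setminus0$.
\end{definition}

\begin{proposition}\label{prop:proj}
For every transversal projection $P$ there is an invertible $U\in1+\fA_c$ with $r(U)=-2\pi i\Res_1(P)$.
\end{proposition}

\begin{proof}
For a section $B$ of $\cS$ over an open set, let $e^{sB}$ be the solution of $\partial_sV=BV$ with $V=1$ at $s=0$. It exists and is unique, since the coefficients of $V$ are determined one after the other by linear ordinary differential equations. It is a one-parameter group and satisfies Duhamel's formula
$$e^{-B}\delta e^B=\int_0^1e^{-sB}(\delta B)e^{sB}\,ds .$$

Since $P$ has order zero, it is an idempotent section of $\cS$ near $\Omega\setminus0$. There we put
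$$B=2\pi i\,P\Phi P,\qquad U=e^B .$$
For large $|\xi|$ we have $B=0$ and $U=1$. For small $|\xi|$ we have $B=2\pi iP$, and so $U=1+(e^{2\pi i}-1)P=1$. Thus $U$ extends by $1$ over the zero section to an invertible element of $1+\fA_c$. Moreover $\delta B=2\pi iP(\delta\Phi)P$ lies in $\fA_c$. Duhamel's formula and \eqref{eq:trace} give
$$\tau(U^{-1}\delta U)=\tau(\delta B)=2\pi i\,\tau(P\,\delta\Phi).$$
Taking constant terms proves the claim.
\end{proof}

\section{Free actions, products and linear actions}

The first three lemmas of this section correspond to the excision, free action and multiplicativity properties of the index in \cite{At74}.

\begin{lemma}\label{lem:open}
Let $X'\subset X$ be open and invariant. If $r_{X,G}=0$ then $r_{X',G}=0$.
\end{lemma}

\begin{proof}
An invertible $U$ acting on $X'\times W$ extends by $1$ to $X\times W$. This does not change $\tau(U^{-1}\delta U)$.
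\end{proof}

\begin{lemma}\label{lem:free}
{\rm(i)} Let a product $G\times K$ of compact Lie groups act on $M$, with $K$ acting freely. Then $r_{M,G\times K}=0$ if and only if $r_{M/K,G}=0$.

{\rm(ii)} Let $H\subset G$ be a closed subgroup and let $X'$ be an $H$-manifold. Then $r_{X',H}=0$ if and only if $r_{G\times_HX',G}=0$.
\end{lemma}

\begin{proof}
(i) Put $X=M/K$. The $G\times K$-bundles on $M$ are the pull-backs of the $G$-bundles on $X$, and their $K$-invariant sections are the sections over $X$. So an invariant $A\in\Psi^c_h(M)$ restricts to a $G$-invariant family $\pi A$ of operators on $X$.

In a local trivialization of $M\to X$, the kernel of $\pi A$ is obtained from that of $A$ by integration over $K$. Apply stationary phase in the fibre variable and its dual variable. This shows that $\pi A\in\Psi_h^c(X)$, and that its symbol is determined locally by the jet of the symbol of $A$ along $T^*_KM$. It also shows that its principal symbol is that of $A$, under the identification $T^*_KM/K=T^*X$.

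Thus $\pi$ induces a homomorphism from the algebra $\fA_c$ of $(M,G\times K)$ to that of $(X,G)$. By its definition as a restriction, $\pi$ commutes with $\delta$ and preserves $\tau$. Hence $r(\pi U)=r(U)$. On principal symbols $\pi$ induces the isomorphism
$$K^1_{G\times K}(T^*_{G\times K}M)\cong K^1_G(T^*_GX),$$
and (i) follows.

(ii) Let $G\times H$ act on $G\times X'$ by $(g,k)(\gamma,x)=(g\gamma k^{-1},kx)$. Both factors act freely, with quotients $X'$ and $G\times_HX'$. Apply (i) twice.
\end{proof}

For a $G$-manifold $N$ let $\mathrm{ind}_G:K^0_G(T^*N)\to R(G)$ be the analytic index of Atiyah and Singer \cite{AS68}.

\begin{lemma}\label{lem:prod}
Suppose that some class in $K^0_G(T^*N)$ has index $c\cdot1$, where $c$ is a non-zero integer and $1$ is the trivial representation. If $r_{X\times N,G}=0$ then $r_{X,G}=0$.
\end{lemma}

\begin{proof}
We first represent the class by an idempotent. As in \cite{AS68}, choose an invariant symbol of order zero for it which is invertible outside a compact subset of $T^*N$ and is a bundle isomorphism outside a compact subset of $N$. Let $D_h$ be an invariant semiclassical quantization, equal to this isomorphism outside a compact set. Let $R_h$ be an invariant parametrix, so that $S_0=1-RD$ and $S_1=1-DR$ lie in $\Psi^c_h(N)$. The Connes--Skandalis idempotent (cf.\ \cite{CM90}) is
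$$b=\begin{pmatrix}S_0^2&S_0(1+S_0)R\\ DS_0&1-S_1^2\end{pmatrix}=b_\infty+b_c,\qquad b_\infty=\begin{pmatrix}0&0\\0&1\end{pmatrix},$$
with $b_c\in\Psi_h^c(N)$. For all $g$ and $h$ we have
\begin{equation}\label{eq:b}
\Tr(g\,b_c)=c,\qquad \Tr(g\,b\,\delta b)=\Tr\big(g(1-b)\delta b\big)=0 .
\end{equation}
The first identity is the usual formula $\Tr(gS_0^2)-\Tr(gS_1^2)$ for the index. The other two hold because $g$ commutes with $b$ and $b(\delta b)b=(1-b)(\delta b)(1-b)=0$.

Now let $U=1+U_c$, with $U_c\in\Psi^c_h(X)$ invariant, be invertible on $T^*_GX$. By compactness of the support of $U_c$, it is invertible on $\{|J_X|<2\varepsilon\}$ for some $\varepsilon>0$. Choose an invariant $U'\in1+\Psi_h^c(X)$ which is inverse to $U$ on $\{|J_X|<\varepsilon\}$. Replacing $b_h$ by $b_{h/t}$ scales the support of $b_c$ by the factor $t$ in the fibres of $T^*N$. So we may assume that $|J_N|<\varepsilon$ on this support.

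On $T^*(X\times N)$ consider the sections
$$W_1=U\otimes b+1\otimes(1-b),\qquad W_0=U\otimes b_\infty+1\otimes(1-b_\infty).$$
They are invertible where $|J_X|<\varepsilon$, and their difference $U_c\otimes b_c$ has compact support. Define $W=W_1W_0^{-1}$ where $|J_X|<\varepsilon$, and $W=1$ off the support of $U_c\otimes b_c$. The two definitions agree on the overlap. The two open sets cover $T^*_G(X\times N)=\{J_X+J_N=0\}$. Thus $W$ is an invertible element of $1+\fA_c$ for $X\times N$.

Where $|J_X|<\varepsilon$ we compute $W^{-1}\delta W=W_0\Theta W_0^{-1}$, with
\begin{align*}
\Theta&=W_1^{-1}\delta W_1-W_0^{-1}\delta W_0\\
&=U'\delta U\otimes b_c+(1-U')\otimes b\,\delta b+(U-1)\otimes(1-b)\delta b .
\end{align*}
The last line defines an element of $\Psi^c_h(X\times N)$. Near the remaining points of $T^*_G(X\times N)$, both this element and $W^{-1}\delta W$ vanish. Hence $\tau(W^{-1}\delta W)=\tau(\Theta)$ by \eqref{eq:trace}. Since
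$$\Tr_1(A\otimes B)=\int_G\Tr(gA)\Tr(gB)\,dg,$$
the identities \eqref{eq:b} give $\tau(\Theta)=c\,\tau(U^{-1}\delta U)$. Therefore $c\,r(U)=r(W)=0$.
\end{proof}

The next statement goes back to the computations for torus actions in \cite{At74}. We include the short proof.

\begin{lemma}\label{lem:lin}
If $H$ is a compact abelian Lie group and $V$ is a real representation of $H$, then $K^1_H(T^*_HV)=0$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$, for all $H$ at once. For $V=0$ we have $K^1_H(\mathrm{pt})=0$. Let $V=V'\oplus L$ with $L$ irreducible.

If the Lie algebra of $H$ acts trivially on $L$, then $T^*_HV=T^*_HV'\times(L\otimes\C)$. The claim follows from the Thom isomorphism.

Otherwise $L=\C$, and $H$ acts on it by a surjective character, with kernel $H'$ say. The part of $T^*_HV$ lying over $V'\times\{0\}$ is the closed set $T^*_HV'\times L^*$. Its $K^1_H$ vanishes by the Thom isomorphism. Since $V'\times(L\setminus0)=H\times_{H'}(V'\times\R_+)$, the complement of this closed set is
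$$H\times_{H'}(T^*_{H'}V'\times\R^2).$$
Its $K^1_H$ is $K^1_{H'}(T^*_{H'}V')=0$. The exact sequence of the pair gives the result.
\end{proof}

\section{Vanishing of the noncommutative residue}

\begin{theorem}\label{thm:main}
Let a compact Lie group $G$ act on a closed manifold $X$. Then $r_{X,G}=0$, and for every transversal projection $P$,
$$\Res(P)=0\qquad\text{in }\mathcal D'(G).$$
\end{theorem}

\begin{proof}
Suppose first that $G=\T$ is a torus. By the theorem of Mostow and Palais, $X$ embeds equivariantly in a representation $V$. Identify the normal bundle $\nu$, of rank $k$, with an invariant tubular neighborhood. Lemma \ref{lem:lin} gives $r_{V,\T}=0$, and Lemma \ref{lem:open} gives $r_{\nu,\T}=0$. Let $M$ be the orthonormal frame bundle of $\nu$. Then
$$\nu=(M\times\R^k)/O(k),\qquad X=M/O(k).$$
By Lemma \ref{lem:free}(i), $r_{M\times\R^k,\,\T\times O(k)}=0$. The Bott class in $K^0_{O(k)}(T^*\R^k)$ has index $1\in R(O(k))$. This is the normalization axiom verified in \cite{AS68}. So Lemma \ref{lem:prod} gives $r_{M,\,\T\times O(k)}=0$, and Lemma \ref{lem:free}(i) gives $r_{X,\T}=0$.

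Next let $G=U(l)$, with maximal torus $\T$. Since $X\times G/\T\cong G\times_\T X$, the torus case and Lemma \ref{lem:free}(ii) give $r_{X\times G/\T,\,G}=0$. The connected group $G$ acts trivially on the cohomology of $G/\T$. So the de Rham complex of $G/\T$ has equivariant index $l!\cdot1$, and Lemma \ref{lem:prod} gives $r_{X,G}=0$.

An arbitrary $G$ embeds in some $U(l)$. Applying the previous case to $U(l)\times_GX$ and using Lemma \ref{lem:free}(ii), we obtain $r_{X,G}=0$.

By Proposition \ref{prop:proj}, $\Res_1(P)=0$ for every transversal projection on every $G$-bundle. Applied to $P\otimes1$ on $E\otimes V_\rho^*$, this gives $\Res_{\overline\chi_\rho}(P)=0$ for every irreducible $\rho$. A conjugation invariant distribution which annihilates all characters is zero.
\end{proof}

\begin{remark}\label{rem:order}
The theorem fails for projections of positive order, already for the trivial group and $X=\R/2\pi\mathbb Z$. Let $\theta:[0,2\pi]\to\R$ be smooth and equal to $0$, $\pi/2$, $\pi$ near the points $0$, $\pi$, $2\pi$ respectively. Let $p(x)$ be the orthogonal projection of $\C^2$ onto the line through $(\cos\theta(x),\sin\theta(x))$. With $\Lambda=\mathrm{diag}(1,D_x)$ and $D_x=-i\partial_x$, define a full symbol by
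$$P=\Lambda^{-1}p\,\Lambda\quad\text{where $\xi>0$ and $0\le x\le\pi$},\qquad P=p\quad\text{elsewhere}.$$
The two definitions fit together, because $p$ is constant and diagonal near $0$ and $\pi$. Composition of symbols is local, so $P$ is an idempotent symbol of order one. For $f=\sin^2\theta$ we have $D_x^{-1}fD_x=f+iD_x^{-1}f'$. Hence
$$\Res_1(P)=\frac{i}{2\pi}\int_0^\pi f'(x)\,dx=\frac{i}{2\pi}.$$
\end{remark}

\section{The eta invariant of a transversally elliptic operator}

Let $X$ be closed, and fix an invariant density on $X$ and an invariant hermitian metric on $E$. Let $D$ be an invariant, formally self-adjoint, transversally elliptic classical operator of integer order $m\ge1$. The operator $D^2+C^m$ is elliptic and commutes with $D$ and $G$. Hence each multiplicity space $\mathrm{Hom}_G(V_\rho,L^2(X,E))$ has a basis of eigenvectors of $D$. On this space $C$ is a scalar $c_\rho\ge0$, so the eigenvalues $\lambda$ of $D$ on it form a discrete set and have finite multiplicity. For $\mathrm{Re}\,s>n/m$ put
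$$\eta_\rho(D,s)=\sum_{\lambda\ne0}\sign(\lambda)\,|\lambda|^{-s},$$
where these eigenvalues are counted with multiplicity.

\begin{theorem}\label{thm:eta}
For every irreducible representation $\rho$, the function $\eta_\rho(D,s)$ extends meromorphically to $\C$ with at most simple poles, and it is regular at $s=0$. The series
$$\eta(D)=\sum_\rho\eta_\rho(D,0)\,\chi_\rho$$
converges in $\mathcal D'(G)$.
\end{theorem}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the kernel of $D^2+C^m$, and put
$$\Delta=D^2+C^m+\Pi,\qquad T=1-D^2\Delta^{-1}.$$
Then $0\le T\le1$, and $T$ is classical of order zero with principal symbol vanishing on $\Omega\setminus0$. Choose a smooth positive function $\kappa$ with $\kappa(t)\ge1-t$ for all $t$, and with equality for $t\le1/2$. Define
$$L=\kappa(T)\Delta,\qquad Q=L^{1/2m},\qquad S=DL^{-1/2}.$$
All these operators are invariant and commute with each other. By fact (b) of Section \ref{sec:sc} and Seeley's theorem on complex powers, $Q$ is positive, classical and elliptic of order one, and $S$ is classical of order zero.

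We have $S^2=(1-T)\kappa(T)^{-1}$. Thus $\|S\|\le1$, and $S^2-1$ is a function of $T$ which vanishes near $0$. By fact (b) its symbol vanishes near $\Omega\setminus0$. So $(1+S)/2$ and $(1-S)/2$ are transversal projections, and Theorem \ref{thm:main} gives $\Res(S)=0$. By Proposition \ref{prop:zeta}, the distribution $\varphi\mapsto\Tr_\varphi(SQ^{-ms})$ is meromorphic in $s$ with simple poles, and is regular at $s=0$. In particular the numbers $\Tr_{\overline\chi_\rho}(SQ^{-ms})|_{s=0}$ are bounded by a polynomial in $c_\rho$.

On an eigenvector of type $\rho$ with $\lambda^2>c_\rho^m$ we have $T<1/2$. There $L=\lambda^2$ and $SQ^{-ms}=\sign(\lambda)|\lambda|^{-s}$. On the remaining eigenvectors of type $\rho$ we have $D^2+C^m\le2c_\rho^m$. By Weyl's law for this elliptic operator, their number is $O((1+c_\rho)^{n/2})$. Hence
$$\eta_\rho(D,s)-\Tr_{\overline\chi_\rho}(SQ^{-ms})$$
is an entire function whose value at $s=0$ is $O((1+c_\rho)^{n/2})$. This proves the first assertion. It also shows that $\eta_\rho(D,0)$ is bounded by a polynomial in $c_\rho$, which proves the second.
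\end{proof}

\begin{remark}
If $D$ is elliptic, then the function $\Tr(g\sign(D)|D|^{-s})$ is also regular at $s=0$, for each single $g\in G$. To see this, replace $G$ by the closed subgroup generated by $g$, and take $g_0=g$ in the proof of Proposition \ref{prop:exp}. Then $K=G$ and $G$ acts trivially on $V_0$. The phase reduces to $\langle v_1,\eta_1\rangle$, so $Y$ can be treated as a parameter. Thus the expansion, and with it Proposition \ref{prop:zeta}, holds in the space of smooth functions near $g$. The residue of $\sign(D)$ vanishes by Theorem \ref{thm:main}, and we may now evaluate it at $g$.
\end{remark}

\section{Projective pseudodifferential operators}

Let $F$ be a $*$-convolution bundle with fibre $\mathrm{Mat}(k)$ over a closed manifold $X$, in the sense of \cite{SS10}. We recall what is needed from that paper. By \cite[Proposition 2.4]{SS10}, on a finite good cover $\{O_\alpha\}$ the transition functions of $F$ have the form
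$$A\longmapsto\lambda_{\alpha\beta}(x,y)\,u_{\alpha\beta}(x)\,A\,u_{\alpha\beta}(y)^{-1}.$$
Here $u_{\alpha\beta}$ takes values in $SU(k)$ and defines a cocycle in $PU(k)$. The scalar factors satisfy $\lambda_{\alpha\beta}(x,x)=1$, $\lambda_{\alpha\beta}(x,y)\lambda_{\alpha\beta}(y,z)=\lambda_{\alpha\beta}(x,z)$ and $\lambda_{\alpha\beta}(y,x)=\overline{\lambda_{\alpha\beta}(x,y)}$. Hence
$$\lambda_{\alpha\beta}(x,y)=e^{i(\vartheta_{\alpha\beta}(x)-\vartheta_{\alpha\beta}(y))}$$
with real functions $\vartheta_{\alpha\beta}=-\vartheta_{\beta\alpha}$. The cocycle condition for $F$ says that the \v Cech coboundary of $\vartheta$ is constant on each triple intersection.

With a suitable ordering of the indices, an element of the algebra $L^*(F)$ of projective operators modulo smoothing ones is a collection of classical $\mathrm{Mat}(k)$-valued symbols $A_\alpha$ over $O_\alpha$ with
\begin{equation}\label{eq:glue}
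A_\alpha=\big(e^{i\vartheta_{\alpha\beta}}u_{\alpha\beta}\big)\circ A_\beta\circ\big(e^{i\vartheta_{\alpha\beta}}u_{\alpha\beta}\big)^{-1}.
\end{equation}
The residue densities of the $A_\alpha$ define a trace $\WRes$ on $L^*(F)$ \cite[Theorem 3.3]{SS10}. Two projections in $L^0(F)$ with the same principal symbol have the same residue \cite[Theorem 4.2]{SS10}.

\begin{theorem}\label{thm:proj}
Let $X$ be a closed manifold of any dimension, orientable or not, and let $F$ be a $*$-convolution bundle over $X$. Then $\WRes(P)=0$ for every $P\in L^0(F)$ with $P^2=P$.
\end{theorem}

\begin{proof}
As in \cite{MMS08} we lift $P$ to a principal bundle. We add a torus to the structure group to account for the factors $\lambda_{\alpha\beta}$.

The real $2$-cocycles on the nerve of the cover are spanned by integral ones. Each of these is the coboundary of a cochain of smooth functions. So we can write $\vartheta_{\alpha\beta}=\langle t,\theta_{\alpha\beta}\rangle$, where $t\in\R^l$ and $\theta$ is a smooth $\R^l$-valued cochain with coboundary in $2\pi\mathbb Z^l$. (One component of $\theta$ absorbs the remaining smooth cocycle.) Put
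$$\widetilde G=SU(k)\times\R^l,\qquad G=SU(k)\times\T^l,\qquad \varrho(u,\theta)=e^{i\langle t,\theta\rangle}u .$$
The maps $\gamma_{\alpha\beta}=(u_{\alpha\beta},\theta_{\alpha\beta})$ into $\widetilde G$ project to a cocycle in $PU(k)\times\T^l$. Let $M\to X$ be the corresponding principal bundle. The group $G$ acts on $\C^k$-valued functions on $M$ by $(gs)(y)=u\,s(yg)$, where $g=(u,e^{i\theta})$. The set $T^*_GM$ is the pull-back of $T^*X$.

Let $A\in\Psi_h^c(M,\C^k)$ be invariant. Up to a negligible family, its kernel is supported close to the diagonal. So it lifts to a $\widetilde G$-invariant operator, with kernel $\widetilde K$, on the covering $O_\alpha\times\widetilde G$ of $M|_{O_\alpha}$. The functions $(x,\gamma)\mapsto\varrho(\gamma)^{-1}v(x)$ are exactly those on which $\widetilde G$ acts by the character $e^{-i\langle t,\theta\rangle}$. They are therefore preserved by the lift, which acts on $v$ by the operator $A_\alpha$ with kernel
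\begin{equation}\label{eq:push}
\int_{\widetilde G}\widetilde K\big((x,e),(x',\gamma)\big)\varrho(\gamma)^{-1}\,d\gamma .
\end{equation}
The coverings for $\alpha$ and $\beta$ are related by left multiplication with $\gamma_{\alpha\beta}$, so the $A_\alpha$ satisfy \eqref{eq:glue}.

By stationary phase, as in Lemma \ref{lem:free}, the map $A\mapsto A_\alpha$ is local on symbols. It defines a unital homomorphism on invariant germs along $T^*_GM$, which commutes with $\delta$ and preserves principal symbols. In particular it takes invariant classical symbols to $L^*(F)$ and cut-offs to cut-offs.

Let $\varphi\in C^\infty(G)$ be a class function supported in a small neighborhood of the identity and equal to $e^{i\langle t,\theta\rangle}$ near the identity. Suppose that $A$ is supported over $O_\alpha$. Putting $x=x'$ and $\gamma=g^{-1}$ in \eqref{eq:push} and using invariance, we find $\Tr(A_\alpha)=c\Tr_\varphi(A)+O(h^\infty)$. The constant $c$ comes only from the normalization of Haar measures. We apply this to the product of a classical symbol with $\delta\Phi$. Proposition \ref{prop:res} and a partition of unity on $X$ then give
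\begin{equation}\label{eq:compare}
\WRes\big((A_\alpha)_\alpha\big)=c\,(2\pi)^{\dim X}\Res_\varphi(A)
\end{equation}
for every invariant classical operator $A$ on $M$.

Now let $p$ be the principal symbol of $P$. It is an invariant idempotent on $T^*_GM\setminus0$. Using a connection on $M$, we extend it to an invariant idempotent on a conic neighborhood. Choose an invariant classical operator $P_0$ of order zero which has this principal symbol near $T^*_GM\setminus0$. There $R=P_0-P_0^2$ has order $-1$, and
$$\tfrac12+\big(P_0-\tfrac12\big)(1-4R)^{-1/2},$$
defined by the binomial series, is an idempotent symbol. Cutting it off outside a smaller neighborhood and averaging gives a transversal projection $\widetilde P$ on $M$. Its image $P'$ in $L^0(F)$ is a projection with principal symbol $p$. By \cite[Theorem 4.2]{SS10}, formula \eqref{eq:compare} and Theorem \ref{thm:main},
\[
\WRes(P)=\WRes(P')=c\,(2\pi)^{\dim X}\Res_\varphi(\widetilde P)=0 .\qedhere
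\]
\end{proof}

\begin{thebibliography}{MMS08}

\bibitem[At74]{At74}
M.F. Atiyah, \emph{Elliptic operators and compact groups}, Lecture Notes in Mathematics, Vol. 401, Springer-Verlag, 1974.

\bibitem[APS76]{APS76}
M.F. Atiyah, V.K. Patodi and I.M. Singer, \emph{Spectral asymmetry and Riemannian geometry {\rm III}}, Math. Proc. Cambridge Philos. Soc. \textbf{79} (1976), 71--99.

\bibitem[AS68]{AS68}
M.F. Atiyah and I.M. Singer, \emph{The index of elliptic operators {\rm I}}, Ann. of Math. \textbf{87} (1968), 484--530.

\bibitem[Bo08]{Bo08}
L. Boutet de Monvel, \emph{Vanishing of the logarithmic trace of generalized Szeg\"o projectors}, in: Algebraic Analysis of Differential Equations, Springer, Tokyo, 2008.

\bibitem[BH84]{BH84}
J. Br\"uning and E. Heintze, \emph{The asymptotic expansion of Minakshisundaram--Pleijel in the equivariant case}, Duke Math. J. \textbf{51} (1984), 959--980.

\bibitem[BKR10]{BKR10}
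J. Br\"uning, F.W. Kamber and K. Richardson, \emph{The eta invariant and equivariant index of transversally elliptic operators}, arXiv:1005.3845.

\bibitem[BL99]{BL99}
J. Br\"uning and M. Lesch, \emph{On the $\eta$-invariant of certain nonlocal boundary value problems}, Duke Math. J. \textbf{96} (1999), 425--468.

\bibitem[CM90]{CM90}
A. Connes and H. Moscovici, \emph{Cyclic cohomology, the Novikov conjecture and hyperbolic groups}, Topology \textbf{29} (1990), 345--388.

\bibitem[Da13]{Da13}
S. Dave, \emph{An equivariant noncommutative residue}, J. Noncommut. Geom. \textbf{7} (2013), 709--735.

\bibitem[DS99]{DS99}
M. Dimassi and J. Sj\"ostrand, \emph{Spectral asymptotics in the semi-classical limit}, London Math. Soc. Lecture Note Series, Vol. 268, Cambridge University Press, 1999.

\bibitem[Do78]{Do78}
H. Donnelly, \emph{Eta invariants for $G$-spaces}, Indiana Univ. Math. J. \textbf{27} (1978), 889--918.

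\bibitem[Gi81]{Gi81}
P. Gilkey, \emph{The residue of the global $\eta$ function at the origin}, Adv. in Math. \textbf{40} (1981), 290--307.

\bibitem[Ko97]{Ko97}
Yu.A. Kordyukov, \emph{Noncommutative spectral geometry of Riemannian foliations}, Manuscripta Math. \textbf{94} (1997), 45--73.

\bibitem[KR19]{KR19}
B. K\"uster and P. Ramacher, \emph{Asymptotic expansion of generalized Witten integrals for Hamiltonian circle actions}, arXiv:1910.04752.

\bibitem[MMS06]{MMS06}
V. Mathai, R.B. Melrose and I.M. Singer, \emph{Fractional analytic index}, J. Differential Geom. \textbf{74} (2006), 265--292.

\bibitem[MMS08]{MMS08}
V. Mathai, R.B. Melrose and I.M. Singer, \emph{Equivariant and fractional index of projective elliptic operators}, J. Differential Geom. \textbf{78} (2008), 465--473.

\bibitem[Pe13]{Pe13}
D. Perrot, \emph{Pseudodifferential extension and Todd class}, Adv. Math. \textbf{246} (2013), 265--302.

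\bibitem[Se68]{Se68}
G. Segal, \emph{Equivariant $K$-theory}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{34} (1968), 129--151.

\bibitem[SS10]{SS10}
J. Seiler and A. Strohmaier, \emph{On the noncommutative residue for projective pseudodifferential operators}, arXiv:1005.3953.

\bibitem[Wo84]{Wo84}
M. Wodzicki, \emph{Local invariants of spectral asymmetry}, Invent. Math. \textbf{75} (1984), 143--177.

\bibitem[Zw12]{Zw12}
M. Zworski, \emph{Semiclassical analysis}, Graduate Studies in Mathematics, Vol. 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
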